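\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\meas}{meas}

\title{A Central Limit Theorem for Coprime Pair Counts\\ in Disks with Centers in a Polynomial Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We count the coprime pairs in a disk of radius $r$ whose center is uniformly distributed in $|\mathbf x|\le R$.
Ji proved a central limit theorem when $R\to\infty$ is taken before $r\to\infty$.
We show that $R\ge r^{3-o(1)}$ suffices.
For $R\ge r^2(\log r)^3$ we obtain the asymptotic mean square, and show that every limit law has a Gaussian factor carrying at least two thirds of it.
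The main step is a power-saving bound for the non-diagonal solutions of
$|1/n_1+1/n_2-1/n_3-1/n_4|\le N^{-3-\delta}$ with $n_i\asymp N$.
\end{abstract}

\section{Introduction}

Gaussian fluctuations of lattice-point counts were found by Hughes--Rudnick~\cite{HR} for thin annuli of random radius.
For coprime pairs, Sugita--Takanobu~\cite{ST} showed that the limits arising from translated squares are governed by the arithmetic of the side length.

Disks behave differently. Put
\[
G(r;\mathbf x)=\#\{\mathbf n\in\mathbb Z^2:\gcd(n_1,n_2)=1,\ |\mathbf x-\mathbf n|\le r\},
\qquad
Y_r(\mathbf x)=\frac{G(r;\mathbf x)-6r^2/\pi}{\sqrt{\sigma^2r\log r}},
\tag*{(1.1)}
\]
where
\[
\sigma^2=\frac{18}{\pi^6}\Bigl(\sum_{\mathbf m\in\mathbb Z^2\setminus\{\mathbf0\}}|\mathbf m|^{-3}\Bigr)
\prod_p\Bigl(1-\frac1{(p+1)^2}\Bigr),
\tag*{(1.2)}
\]
and let $\mathbf x$ be uniform in $|\mathbf x|\le R$.
Ji~\cite{Ji} proved that $Y_r$ tends in law to $\mathcal N(0,1)$ in the iterated limit $\lim_{r\to\infty}\lim_{R\to\infty}$.
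That proof computes all moments. The $k$th moment involves sums of $k$ fractions with denominators up to about $r$,
and to separate these from zero one needs $R$ to exceed a power of $r$ that grows with $k$.

We prove the theorem with $R$ a fixed power of $r$.

\begin{theorem}\label{thm:clt}
Let $R=R(r)$ satisfy $\liminf_{r\to\infty}\log R/\log r\ge3$. Then, for every $\nu\in\mathbb R$,
\[
\lim_{r\to\infty}\frac1{\pi R^2}\meas\{\mathbf x:|\mathbf x|\le R,\ Y_r(\mathbf x)\ge\nu\}
=\frac1{\sqrt{2\pi}}\int_\nu^\infty e^{-y^2/2}\,dy.
\tag*{(1.3)}
\]
\end{theorem}

Since $R(r)$ is arbitrary, the convergence is uniform over $R\ge r^3$, so the theorem of~\cite{Ji} follows.
Theorem~\ref{thm:clt} is the case $\alpha=3$ of the next result.

\begin{theorem}\label{thm:factor}
Let $R=R(r)\ge r^2(\log r)^3$. Then, as $r\to\infty$,
\[
\frac1{\pi R^2}\int_{|\mathbf x|\le R}\Bigl(G(r;\mathbf x)-\frac{6r^2}\pi\Bigr)^2d\mathbf x\sim\sigma^2r\log r.
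\tag*{(1.4)}
\]
If $2\le\alpha\le3$ and $\liminf\log R/\log r\ge\alpha$, then every weak limit point of the laws of $Y_r$ is a convolution
$\mathcal N(0,\alpha/3)*\varrho$, where $\varrho$ is a probability measure with $\int y^2\,d\varrho(y)\le1-\alpha/3$.
\end{theorem}

We keep the numerator truncation and the evaluation of $\sigma^2$ from~\cite{Ji}.
The method of moments is replaced by a blocking argument of the kind used for lacunary series since Salem--Zygmund~\cite{SZ}, which needs only fourth moments.
These count solutions of an inequality in four unit fractions.
The bound $N^{2+\varepsilon}$ of Robert--Sargos~\cite{RS} (see Huang~\cite{Hu} for general curved hypersurfaces) is too weak for this purpose.
Proposition~\ref{prop:count} reduces it to $N^{2-c}$ off the diagonal.
Its proof attaches a lattice to each point of a surface, as in Beresnevich--Yang~\cite{BY}.
The separate treatment of rational quadrics and rational lines is modelled on Eskin--Margulis--Mozes~\cite{EMM},
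and the covering argument on the linearization method of Dani--Margulis~\cite{DM}.

We write $e(t)=\exp(2\pi it)$, $\mu$ for the M\"obius function, and $\mathbf m\wedge\mathbf n=m_1n_2-m_2n_1$.
The closed disk with center $s$ and radius $\rho$ is $D(s,\rho)$.
The parameters $r$ and $N$ are always taken sufficiently large.

\section{Notation and Propositions}

Let
\[
X_r(\mathbf x)=\frac{G(r;\mathbf x)-6r^2/\pi}{\sqrt r},\qquad
\langle f\rangle=\frac1{\pi R^2}\int_{|\mathbf x|\le R}f(\mathbf x)\,d\mathbf x,\qquad
\|f\|_k=\langle|f|^k\rangle^{1/k}.
\tag*{(2.1)}
\]
Write each $\xi\in\mathbb Q^2\setminus\{\mathbf0\}$ as $\mathbf m/q$ with $q\ge1$ and $\gcd(m_1,m_2,q)=1$, and set
\[
b(\xi)=\frac6{\pi^2}\,\frac{\mu(q)}{\prod_{p\mid q}(p^2-1)}\,\frac{\sqrt r\,J_1(2\pi r|\xi|)}{|\xi|}.
\tag*{(2.2)}
\]
This function is real and even. The Bessel bound $J_1(t)\ll\min(t,t^{-1/2})$ gives
\[
b(\xi)\ll r^{3/2}q^{-2}(1+r|\xi|)^{-3/2}\le q^{-1/2}|\mathbf m|^{-3/2}.
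\tag*{(2.3)}
\]
Summing over fractions in lowest terms, define
\[
S_{M,Q}(\mathbf x)=\sum_{q\le Q}\ \sum_{0<|\mathbf m|\le M}b\Bigl(\frac{\mathbf m}q\Bigr)e\Bigl(\frac{\mathbf m\cdot\mathbf x}q\Bigr),
\qquad
V_{M,Q}=\sum_{q\le Q}\ \sum_{0<|\mathbf m|\le M}b\Bigl(\frac{\mathbf m}q\Bigr)^2.
\tag*{(2.4)}
\]

\begin{proposition}\label{prop:trunc}
Uniformly for $R\ge r^2(\log r)^3$ and $M\ge1$,
\[
\|X_r-S_{M,r}\|_2^2\ll1+\frac{\log r}M.
\tag*{(2.5)}
\]
There are constants $\sigma_M$ increasing to $\sigma$ such that, for fixed $M$ and $0<\theta\le1$,
\[
V_{M,r^\theta}=(\theta\sigma_M^2+o(1))\log r.
\tag*{(2.6)}
\]
\end{proposition}

\begin{proposition}\label{prop:count}
Fix $\delta>0$ and $C\ge2$. There is $c>0$ such that the number of integer quadruples in $[N/C,CN]^4$ with
\[
\Bigl|\frac1{n_1}+\frac1{n_2}-\frac1{n_3}-\frac1{n_4}\Bigr|\le N^{-3-\delta},
\qquad\{n_1,n_2\}\ne\{n_3,n_4\},
\tag*{(2.7)}
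\]
is $O_{\delta,C}(N^{2-c})$.
\end{proposition}

\begin{proposition}\label{prop:gauss}
Fix $M\ge1$, $0<\theta\le1$, $\gamma>3\theta$ and $t\in\mathbb R$, and put $\tau=t/\sqrt{\log r}$.
If $R\ge\max\{r^\gamma,r^2(\log r)^3\}$, then
\[
\langle e^{i\tau S_{M,r}}\rangle
=e^{-\theta\sigma_M^2t^2/2}\,\langle e^{i\tau(S_{M,r}-S_{M,r^\theta})}\rangle+o(1).
\tag*{(2.8)}
\]
\end{proposition}

\section{Proof of Proposition 2.1}

\begin{lemma}\label{lem:mean}
Let $f=\sum_\xi a(\xi)e(\xi\cdot\mathbf x)$ be periodic and locally square-integrable. Then
\[
\|f\|_2^2\ll\sum_{|\xi-\xi'|\le1/R}|a(\xi)a(\xi')|.
\tag*{(3.1)}
\]
If the frequencies are $\rho$-separated and $R\rho\to\infty$, then $\|f\|_2^2=(1+o(1))\sum|a(\xi)|^2$.
\end{lemma}

\begin{proof}
It suffices to treat finite sums. Choose a Schwartz function $\phi\ge\mathbf1_{D(0,1)}$ with $\widehat\phi$ supported in $D(0,1)$.
Expanding $\int\phi(\mathbf x/R)|f|^2$ gives (3.1).
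For the second assertion use integrable functions $\phi_-\le\mathbf1_{D(0,1)}\le\phi_+$ with compactly supported Fourier transforms
and with $\int(\phi_+-\phi_-)$ arbitrarily small (see~\cite{HV}). When $R\rho$ is large, only the diagonal terms survive.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $\sqrt R/2\le D\le R$ and $U>0$. The number of pairs of rational points $\xi,\xi'$ with denominators in $(D,2D]$,
with $|\xi|,|\xi'|\le U$ and $0<|\xi-\xi'|\le1/R$, is
\[
\ll UD^4R^{-1}\log R+U^2D^6R^{-2}.
\tag*{(3.2)}
\]
\end{lemma}

\begin{proof}
Let $\xi=\mathbf m/q$ and $\xi'=\mathbf m'/q'$. Write the vector product $(\mathbf m,q)\times(\mathbf m',q')$ as $j\mathbf v$,
where $j\ge1$ and $\mathbf v=(\mathbf h,k)\in\mathbb Z^2\times\mathbb Z$ is primitive. Then
\[
0<j|\mathbf h|=qq'|\xi-\xi'|\le H:=4D^2/R,\qquad |k|=|\mathbf h\cdot\xi|\le U|\mathbf h|.
\]
Fix $\mathbf v$. The lattice $\mathbf v^\perp\cap\mathbb Z^3$ has covolume $|\mathbf v|$.
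The triangle $\{(\mathbf m,q)\in\mathbf v^\perp:|\mathbf m|\le Uq,\ q\le2D\}$ has area $O(UD^2|\mathbf v|/|\mathbf h|)$.
If $\mathbf v$ occurs, this triangle contains three non-collinear lattice points, so it contains $O(UD^2/|\mathbf h|)$ lattice points in all.
Given $(\mathbf m,q)$ and $j$, the vector $(\mathbf m',q')$ is determined modulo $\mathbb Z(\mathbf m,q)$, hence uniquely. The number of pairs is therefore
\[
\ll\sum_{0<|\mathbf h|\le H}(1+U|\mathbf h|)\frac{UD^2}{|\mathbf h|}\frac H{|\mathbf h|}
\ll UD^2H\log(2H)+U^2D^2H^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trunc}]
Put $Q_0=R/\sqrt r$. M\"obius inversion gives
\[
G(r;\mathbf x)-\frac{6r^2}\pi
=A(\mathbf x)+B(\mathbf x)-\mathbf1_{\{|\mathbf x|\le r\}}\sum_{q\le Q_0}\mu(q)-\pi r^2\sum_{q>Q_0}\frac{\mu(q)}{q^2},
\tag*{(3.3)}
\]
where
\[
\begin{aligned}
A(\mathbf x)&=\sum_{q\le Q_0}\mu(q)\Bigl(\#\{\mathbf n\in\mathbb Z^2:|q\mathbf n-\mathbf x|\le r\}-\frac{\pi r^2}{q^2}\Bigr),\\
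B(\mathbf x)&=\sum_{q>Q_0}\mu(q)\,\#\{\mathbf n\ne\mathbf0:|q\mathbf n-\mathbf x|\le r\}.
\end{aligned}
\]
The last two terms of (3.3) have norm $O(rQ_0/R+r^2/Q_0)=O(\sqrt r)$.

Let $|\mathbf x|\le R$. If $(q,\mathbf n)$ and $(q',\mathbf n')$ both contribute to $B(\mathbf x)$, then $|\mathbf n|\le2\sqrt r$ and
\[
q'|\mathbf n\wedge\mathbf n'|=|\mathbf n\wedge(q'\mathbf n'-q\mathbf n)|\le4r^{3/2}<Q_0.
\]
So all contributing $\mathbf n$ are multiples of one primitive vector $\mathbf n_0$, and $\mathbf x$ lies within $r$ of the line $\mathbb R\mathbf n_0$.
Each $\mathbf n$ occurs with $O(r/|\mathbf n|)$ values of $q$. Hence $B(\mathbf x)\ll r\log r/|\mathbf n_0|$, and
\[
\|B\|_2^2\ll\sum_{0<|\mathbf n_0|\le2\sqrt r}\frac{r^2(\log r)^2}{|\mathbf n_0|^2}\,\frac rR\ll\frac{r^3(\log r)^3}R\le r.
\tag*{(3.4)}
\]

The function $A/\sqrt r$ is periodic with mean zero. By Poisson summation, its coefficient at $\xi=\mathbf m/q$ is
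\[
\widetilde b(\xi)=\frac{\sqrt r\,J_1(2\pi r|\xi|)}{|\xi|}\sum_{d\le Q_0,\ q\mid d}\frac{\mu(d)}{d^2}.
\]
Removing the restriction $d\le Q_0$ gives $b(\xi)$. Thus $\widetilde b$ satisfies (2.3) and vanishes for $q>Q_0$,
while for $q\le Q_0$ the difference $\widetilde b-b$ satisfies (2.3) with an extra factor $q/Q_0$.

Distinct frequencies with denominators at most $D_0=\sqrt R/2$ are at least $4/R$ apart.
By (3.1), their part of $A/\sqrt r-S_{M,r}$ has mean square
\[
\ll\sum_{q\le r}\frac q{Q_0^2}+\sum_{q\le r}\sum_{|\mathbf m|>M}\frac1{q|\mathbf m|^3}+\sum_{q>r}\frac r{q^2}
\ll1+\frac{\log r}M.
\tag*{(3.5)}
\]
Now let $D=2^jD_0\le Q_0$ with $j\ge0$. Apply (3.1), and Lemma~\ref{lem:pairs} with $U=2^k/r$ for $k\ge0$.
The part with denominators in $(D,2D]$ has mean square
\[
\ll\frac rD+\sum_U\frac{r^3}{D^4(rU)^3}\Bigl(\frac{UD^4\log R}R+\frac{U^2D^6}{R^2}\Bigr)
\ll\frac rD+\frac{r^2\log R}R+\frac{rD^2}{R^2}.
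\tag*{(3.6)}
\]
The square roots of these bounds sum over $D$ to
$O\bigl(\sqrt{r/D_0}+r(\log R)^{3/2}R^{-1/2}+1\bigr)=O(1)$. This proves (2.5).

For (2.6), fix $\mathbf m$ and put $T=r|\mathbf m|$ and
$a_{\mathbf m}(q)=\mu(q)^2\mathbf1_{\{\gcd(m_1,m_2,q)=1\}}\prod_{p\mid q}(1-p^{-2})^{-2}$.
The expansion $J_1(t)^2=(1-\sin2t)/(\pi t)+O(t^{-2})$ shows that $\mathbf m$ contributes to $V_{M,r^\theta}$ the amount
\[
\frac{18}{\pi^6|\mathbf m|^3}\sum_{q\le r^\theta}\frac{a_{\mathbf m}(q)}q\Bigl(1-\sin\frac{4\pi T}q\Bigr)+O(1).
\tag*{(3.7)}
\]
We use the following facts from~\cite[(5.2), (5.9)--(5.11), (5.17)]{Ji}.
One has $a_{\mathbf m}=\mathbf1*u_{\mathbf m}$ with $\sum_d|u_{\mathbf m}(d)|/d<\infty$. There are $\kappa_{\mathbf m}>0$ with
\[
\sum_{q\le y}\frac{a_{\mathbf m}(q)}q=\kappa_{\mathbf m}\log y+O_{\mathbf m}(1),
\qquad\frac{18}{\pi^6}\sum_{\mathbf m\ne\mathbf0}\frac{\kappa_{\mathbf m}}{|\mathbf m|^3}=\sigma^2.
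\tag*{(3.8)}
\]
Finally, if $T^\varepsilon\le N\le T^{1-\varepsilon}$, the sum of $e(2T/n)$ over any subinterval of $[N,2N]$ is $O_\varepsilon(NT^{-c_\varepsilon})$ with $c_\varepsilon>0$.

Partial summation in this range, and trivial estimates outside it, give
\[
\sup_{y\le T}\Bigl|\sum_{n\le y}\frac{e(2T/n)}n\Bigr|=o(\log T).
\]
Inserting $a_{\mathbf m}=\mathbf1*u_{\mathbf m}$ and using dominated convergence, we see that the sine terms in (3.7) contribute $o(\log r)$.
Thus (2.6) holds, with $\sigma_M^2$ the part $|\mathbf m|\le M$ of the series for $\sigma^2$ in (3.8).
\end{proof}

\section{Proof of Proposition 2.2}

We use four known results.

\begin{enumerate}
\item[(a)] (Robert--Sargos~\cite[Theorem~2]{RS}.) For fixed $C$ and real $a\ne0,1$, the inequality
$|k_1^a+k_2^a-k_3^a-k_4^a|\le CV^{a-2}$ has $O(V^{2+\varepsilon})$ integer solutions in $[V/C,CV]^4$.
The theorem is stated for a dyadic interval. The present form follows by comparing the count with a fourth moment and applying Minkowski's inequality.

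\item[(b)] (Heath-Brown~\cite{HB}.) Cayley's cubic surface $\sum_{i=1}^4X_i^{-1}=0$ has $O(B(\log B)^6)$ primitive integer points of size at most $B$ outside its nine lines.

\item[(c)] (Brudnyi--Ganzburg~\cite{BG}.) If $f\ne0$ is a real polynomial of degree at most $k$ on $\mathbb R^2$ and $D$ is a disk,
then $|f|\le\epsilon\sup_D|f|$ on a proportion $O_k(\epsilon^{1/k})$ of $D$.
By equivalence of norms, we also have $|f|+\rho|\nabla f|\ll_k\sup_{D(s,\rho)}|f|$ on $D(s,6\rho)$.

\item[(d)] (See~\cite{Ca}.) Let a lattice in $\mathbb R^4$ of covolume $\asymp1$ have successive minima $\lambda_1\le\dots\le\lambda_4$.
Then $\prod\lambda_i\asymp1$, and the dual lattice has first minimum $\asymp1/\lambda_4$.
There is a basis of lengths $\asymp\lambda_i$ in which the $i$th coordinate of any vector $v$ is $O(|v|/\lambda_i)$.
In particular, a ball of bounded radius about $0$ contains $O(\prod(1+\lambda_i^{-1}))$ lattice points.
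\end{enumerate}

Let $(\epsilon_1,\dots,\epsilon_4)=(1,1,-1,-1)$, $\Phi(v)=\sum\epsilon_i/v_i$ and $F(v)=v_1v_2v_3v_4\Phi(v)$.
Thus $F$ is an integral cubic form. Fix $\beta_0\in[1/2,1)$, $\beta\le\beta_0$ and $C$.
Implied constants in this section may depend on these, and on $\varepsilon$.
A \emph{solution} is an integer vector
\[
n\in[N/C,CN]^4\quad\text{with}\quad0<|F(n)|\le N^\beta.
\tag*{(4.1)}
\]

The positive zeros of $\Phi$ are the positive multiples of
\[
y(s)=\Bigl(\frac1{s_1},\frac1{1-s_1},\frac1{s_2},\frac1{1-s_2}\Bigr),\qquad s\in(0,1)^2.
\]
The direction of $y$ determines $s$, since $s_1=y_2/(y_1+y_2)$ and $s_2=y_4/(y_3+y_4)$.
Adjusting $n_1$ so that $\Phi$ vanishes, we can write each solution as
\[
n=u\,y(s(n))+O(N^{\beta_0-2}),\qquad u\asymp N.
\tag*{(4.2)}
\]
Fix a closed square $\mathcal S\subset(0,1)^2$, depending only on $C$, which contains a fixed neighborhood of all the $s(n)$.
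From now on $s\in\mathcal S$.

Put $z=\nabla\Phi(y)/|\nabla\Phi(y)|^2$, where $y=y(s)$.
Let $\ell_0(v),\dots,\ell_3(v)$ be the coordinates of $v$ in the basis $y,\partial_1y,\partial_2y,z$, so that $\ell_3(v)=\nabla\Phi(y)\cdot v$. Define
\[
g_{s,N}v=\bigl(\ell_0(v)/N,\ \ell_1(v),\ \ell_2(v),\ N\ell_3(v)\bigr).
\tag*{(4.3)}
\]
The lattice $g_{s,N}\mathbb Z^4$ has covolume $\asymp1$. Its successive minima $\lambda_i(s,N)$ satisfy $N^{-1}\ll\lambda_i\ll N$.
For $|t|\le2$, Taylor's theorem gives
\[
g_{s,N}\bigl(Ny(s+t/N)\bigr)=(1,t_1,t_2,B_s(t))+O(1/N),
\qquad B_s(t)=\frac{t_2^2}{s_2(1-s_2)}-\frac{t_1^2}{s_1(1-s_1)}.
\tag*{(4.4)}
\]
Let $K(s)$ be the number of solutions with $|s(n)-s|\le1/N$. The total number of solutions is then $\pi^{-1}N^2\int_{\mathcal S}K(s)\,ds$.

\begin{lemma}\label{lem:cusp}
For $\lambda>0$,
\[
\meas\{s\in\mathcal S:\lambda_1(s,N)\le\lambda\ \text{ or }\ \lambda_4(s,N)\ge1/\lambda\}\ll\lambda^2N^\varepsilon.
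\tag*{(4.5)}
\]
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is less than a small constant.
Suppose that $v\in\mathbb Z^4\setminus\{0\}$ and $|g_{s,N}v|\le\lambda$.
After a change of sign, $v=Vy+O(\lambda)$, where $V=\ell_0(v)$ satisfies $1\ll V\le\lambda N$.
All coordinates of $v$ are then $\asymp V$, and
\[
\Phi(v)=V^{-2}\ell_3(v)+O(V^{-3})\ll V^{-3}.
\]
By (a) with $a=-1$, each dyadic range of $V$ contains $O(V^{2+\varepsilon})$ such vectors.
Each of them confines $s$ to a disk of radius $O(\lambda/V)$. Summing over the ranges gives the required bound.

If $\lambda_4\ge1/\lambda$, then (d) gives $w\in\mathbb Z^4\setminus\{0\}$ with
\[
w\cdot y\ll\lambda/N,\qquad w\cdot\partial_iy\ll\lambda\quad(i=1,2),\qquad w\cdot z\ll\lambda N.
\]
After a change of sign, $w=-V\nabla\Phi(y)+O(\lambda)$ with $1\ll V\ll\lambda N$.
So $k_i=\epsilon_iw_i$ equals $Vy_i^{-2}+O(\lambda)$, and
\[
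\sum_i\epsilon_i\sqrt{k_i}=\frac{\sqrt V}2\Phi(y)+\frac{w\cdot y}{2\sqrt V}+O(V^{-3/2})\ll V^{-3/2}.
\]
Again $w$ confines $s$ to a disk of radius $O(\lambda/V)$, and we conclude by (a) with $a=1/2$.
\end{proof}

\begin{lemma}\label{lem:support}
With $\eta=(1-\beta_0)/1800$, we have $\meas\{s:K(s)\ge1\}\ll N^{-\eta}$.
\end{lemma}

\begin{proof}
Put $H=N^{(1-\beta_0)/300}$ and $N_1=N/H\ge H^{599}$, and write $g_s=g_{s,N_1}$ and $D_s=D(s,1/N_1)$.
Call $s$ \emph{regular} if $\lambda_1(s,N_1)\ge1/H$ and $\lambda_4(s,N_1)\le H$.
By Lemma~\ref{lem:cusp}, the other points have measure $O(1/H)$.

For a real quadratic form $P$ in four variables, let $\|P\|_s$ be the largest absolute value of a coefficient of $P\circ g_s^{-1}$.
For regular $s$, let $[P]_s$ be the largest absolute value of a coefficient of $P$ in the basis of $\mathbb Z^4$ obtained by applying (d) to $g_s\mathbb Z^4$. Then
\[
H^{-2}\|P\|_s\ll[P]_s\ll H^2\|P\|_s.
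\tag*{(4.6)}
\]
We also attach to $P$ the polynomial
\[
\widetilde P(s)=N_1^2\bigl(s_1(1-s_1)s_2(1-s_2)\bigr)^2P(y(s)),
\]
which has degree at most $6$.

Let $\Omega_s=\ell_0\ell_3-B_s(\ell_1,\ell_2)$. This form has $\|\Omega_s\|_s\asymp1$ and $|\det\Omega_s|\asymp1$.
The quadratic forms vanishing at $(1,t,B_s(t))$ for all $|t|\le1$ are exactly the multiples of $\Omega_s\circ g_s^{-1}$.
By compactness and (4.4), every $P$ therefore lies within $O(\sup_{D_s}|\widetilde P|+\|P\|_s/N_1)$ of $\mathbb R\Omega_s$ in the norm $\|\cdot\|_s$. Hence
\[
P=\kappa\Omega_s+E,\qquad\|E\|_s\ll\sup_{D_s}|\widetilde P|+|\kappa|/N_1,
\tag*{(4.7)}
\]
for some real $\kappa$.

Call a regular point $s$ \emph{major} if there is a primitive integral form $P_s$ with
\[
\|P_s\|_s\le H^{51},\qquad\sup_{D_s}|\widetilde P_s|\le H^{-150},
\tag*{(4.8)}
\]
and \emph{minor} otherwise.

\emph{Minor points.} Let $s$ be minor, and consider the solutions $n$ with $|s(n)-s|\le2/N_1$.
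The image under $g_s$ of the error in (4.2) is $O(H^{-301})$.
So (4.4) gives $|g_sn|\ll H$ and $\Omega_s(n)\ll H^{-300}$. The coordinates of $n$ in the chosen basis are $O(H^2)$.

Apply Dirichlet's theorem to the ten coefficients of $\Omega_s$ in this basis.
It gives an integer $1\le k\ll H^{50}$ and an integral form $P$ with $[P-k\Omega_s]_s\le H^{-5}$.
By (4.6), $P\ne0$ and $\|P\|_s\ll H^{50}$.
Each of our solutions has $P(n)\ll H^{-250}+H^{-1}$, so $P(n)=0$.
After dividing $P$ by its content, we may assume that it is primitive.
It now follows from (4.2) that $\widetilde P(s(n))\ll H^{-250}$.

Since $s$ is minor, $\mathfrak m=\sup_{D_s}|\widetilde P|$ exceeds $H^{-150}$.
If $s'\in D_s$ and $K(s')\ge1$, the gradient bound in (c) gives
\[
\widetilde P(s')\ll H^{-250}+\mathfrak mN_1/N\ll\mathfrak m/H.
\]
By (c), such points occupy a proportion $O(H^{-1/6})$ of $D_s$.
The minor points can be covered by $O(N_1^2)$ disks $D_s$ with minor centers.
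So those with $K\ge1$ have measure $O(H^{-1/6})=O(N^{-\eta})$.

\emph{Major points.} The ten functions $y_i(s)y_j(s)$ are linearly independent, as their partial fraction expansions show.
Hence $\sup_{[0,1]^2}|\widetilde P|\gg N_1^2$ for every nonzero integral form $P$.
As $\widetilde P$ has degree at most $6$, it can be bounded by $1$ on $D(s,\rho)$ only if $\rho\ll N_1^{-1/3}$.
Thus each major $s$ has a radius $\rho_s$ with
\[
N_1^{-1}<\rho_s\ll N_1^{-1/3},\qquad\sup_{D(s,\rho_s)}|\widetilde P_s|=H^{-75}.
\tag*{(4.9)}
\]

We claim that $P_{s'}=\pm P_s$ for every major $s'\in D(s,5\rho_s)$.
By (c), $\widetilde P_s\ll H^{-75}$ on $D_{s'}$. So (4.7) gives
\[
P_s=\kappa\Omega_{s'}+E,\qquad\|E\|_{s'}\ll H^{-75}+|\kappa|/N_1.
\]
If $|\kappa|\ge1$, then $\kappa^4\asymp|\det P_s|\ll\|P_s\|_s^4$.
In all cases, therefore, $\kappa\ll H^{51}$ and $\|E\|_{s'}\ll H^{-75}$.
The form $P_{s'}$ has a decomposition with the same bounds.
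Consider the coefficient vectors of $P_s$ and $P_{s'}$ in the basis attached to $s'$.
By (4.6), their $2\times2$ minors are $O(H^{51+4-75})$. These minors are integers, so they vanish.
Both forms are primitive, and the claim follows.

Consequently $|\widetilde P_s|\le H^{-150}$ at all major points of $D(s,5\rho_s)$.
By (c) and (4.9), these points have measure $O(H^{-12}\rho_s^2)$.
Vitali's lemma provides disjoint disks $D(s,\rho_s)$ whose fivefold enlargements cover all major points.
For these disks $\sum\rho_s^2\ll1$, so the major points have measure $O(H^{-12})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $\mathcal P(\beta)$ be the assertion that, for every $C$, there is $c>0$ for which (4.1) has $O(N^{2-c})$ solutions.
It holds for $\beta<0$, because $F(n)$ is an integer.
We show that $\mathcal P(\beta-\eta/3)$ implies $\mathcal P(\beta)$ for $0\le\beta\le\beta_0$.
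Since $\eta$ depends only on $\beta_0$, finitely many steps then give $\mathcal P(\beta_0)$.

We must bound $\int K$ by a negative power of $N$. Write $g=g_{s,N}$ and $\lambda_i=\lambda_i(s,N)$.
By (4.2) and (4.4), the solutions counted by $K(s)$ satisfy $|gn|\le C_0$ for a constant $C_0$. Hence
\[
K(s)\ll\prod_{i=1}^4(1+\lambda_i^{-1}).
\tag*{(4.10)}
\]
By Lemma~\ref{lem:support}, the points with $K(s)\le N^{\eta/2}$ contribute $O(N^{-\eta/2})$.
So assume that $K(s)>N^{\eta/2}$. Let $0<c\le\eta/100$ be a constant, to be chosen below.

\emph{Case 1: $\lambda_3\le C_0$.} Here $N^{\eta/2}<K(s)\ll(\lambda_1\lambda_2\lambda_3)^{-1}\ll\lambda_4$.
Lemma~\ref{lem:cusp}, applied to dyadic ranges of $\lambda_4$, bounds the contribution by $O(N^{-\eta/2+\varepsilon})$.

\emph{Case 2: $K(s)\le N^{-c}\lambda_1^{-2}$.} The same lemma, applied to dyadic ranges of $\lambda_1$, gives $O(N^{-c+\varepsilon})$.

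\emph{Case 3: $\lambda_3>C_0$ and $K(s)>N^{-c}\lambda_1^{-2}$.}
We shall construct a solution of smaller height.
By (4.10), $K(s)\ll\lambda_1^{-1}(1+\lambda_2^{-1})\ll\lambda_1^{-2}$. The two lower bounds for $K(s)$ now give, in turn,
\[
\lambda_1\ll N^{-\eta/4},\qquad\lambda_2\ll N^c\lambda_1,\qquad\lambda_2\le N^{-\eta/5},\qquad K(s)\ll N^c\lambda_2^{-2}.
\tag*{(4.11)}
\]
The integer vectors $v$ with $|gv|\le C_0$ span a plane. The integer points of this plane have a basis $e_1,e_2$ with $|ge_i|=\lambda_i$.
The solutions counted by $K(s)$ have the form $a_1e_1+a_2e_2$, with $(a_1,a_2)$ in a disk of radius $\asymp1/\lambda_1$ about $0$.

The binary cubic form $f(a_1,a_2)=F(a_1e_1+a_2e_2)$ is nonzero, by (4.1).
Let $\|f\|$ be the largest absolute value of its coefficients.
The unit squares centered at the solutions fill a proportion $\gg N^{-c}$ of the disk, and on them $f\ll N^\beta+\|f\|\lambda_1^{-2}$. By (c),
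\[
\|f\|\lambda_1^{-3}\ll N^{3c}\bigl(N^\beta+\|f\|\lambda_1^{-2}\bigr).
\]
Since $N^{3c}\lambda_1\to0$, this gives $\|f\|\ll N^{\beta+3c}\lambda_1^3$.

Take one of these solutions $n$, and a large constant $C_1$ depending only on $C$.
A nonzero cubic polynomial cannot vanish on a $4\times4$ grid.
So there is $v\in\mathbb Ze_1+\mathbb Ze_2$ with $F(v)\ne0$ whose two coordinates differ from those of $C_1\lambda_2n$ by at most $3$.
Then $|g(v-C_1\lambda_2n)|\le6\lambda_2$. Thus $v-C_1\lambda_2n\ll\lambda_2N$, with a constant independent of $C_1$.

Let $V$ be the power of $2$ with $V\le\lambda_2N<2V$.
For $C_1$ large enough, $v\in[V/C',C'V]^4$, where $C'$ depends only on $C$.
The coordinates of $v$ in the basis $e_1,e_2$ are $O(\lambda_2/\lambda_1)$, so
\[
1\le|F(v)|\ll N^{\beta+3c}\lambda_2^3\ll V^\beta N^{3c}\lambda_2^2.
\tag*{(4.12)}
\]
The first two inequalities give $V\ge N^{1/2}$. The last, with (4.11), gives $|F(v)|\le V^{\beta-\eta/3}$.
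By $\mathcal P(\beta-\eta/3)$, there are $O(V^{2-c'})$ possible vectors $v$ for each $V$, where $c'>0$ does not depend on $c$.

Since $|gv|\ll\lambda_2$, we have $v=\ell_0(v)y(s)+O(\lambda_2)$. So each $v$ confines $s$ to a disk of radius $O(1/N)$.
By (4.11), Case~3 contributes
\[
\ll\sum_{V=2^j\ge N^{1/2}}V^{2-c'}\cdot N^{-2}\cdot N^c(N/V)^2\ll N^{c-c'/2}.
\tag*{(4.13)}
\]
Taking $c=\min(\eta/100,c'/4)$ proves $\mathcal P(\beta)$.

Finally, (2.7) implies $F(n)\ll N^{1-\delta}$. The quadruples with $F(n)\ne0$ are covered by $\mathcal P(\beta_0)$, once $\beta_0>1-\delta$.
If $F(n)=0$, then $(n_1,n_2,-n_3,-n_4)$ lies on Cayley's surface.
The lines of that surface are $X_i=X_j=0$ and $X_i+X_j=X_k+X_l=0$, and positivity and (2.7) exclude them.
Summing (b) over the common divisor of the $n_i$, we find $O(N(\log N)^7)$ such quadruples.
\end{proof}

\section{Proof of Proposition 2.3}

Implied constants may now depend on $M,\theta,\gamma,t$. Put
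\[
\mathcal L=\log r,\qquad L=\lfloor\mathcal L^{1/5}\rfloor,\qquad W=\exp(\mathcal L^{1/10}),\qquad N_k=r^\theta(2^LW^2)^{-k}.
\tag*{(5.1)}
\]
Let $J\ll\mathcal L/L$ be the largest integer with $N_{J+1}\ge1$.
For $1\le k\le J$, let $Z_k$ and $v_k$ be the parts of $S_{M,r}$ and $V_{M,r}$ with $2^{-L}N_k<q\le N_k$.
Then $Z_k$ is real and $v_k\ll L$. Define the local average
\[
\mathcal A_kf(\mathbf x)=\frac1\pi\int_{|\mathbf u|\le1}f(\mathbf x+WN_k\mathbf u)\,d\mathbf u.
\tag*{(5.2)}
\]
It fixes constants, and it multiplies $e(\xi\cdot\mathbf x)$ by a factor $O((1+WN_k|\xi|)^{-1})$.

\begin{lemma}\label{lem:block}
There is $c>0$ such that, uniformly in $k$,
\[
\|\mathcal A_kZ_k\|_2\ll W^{-c},\qquad
\langle\mathcal A_k|Z_k|^3\rangle\ll L^3,\qquad
\|\mathcal A_k(Z_k^2)-v_k\|_2\ll W^{-c}.
\tag*{(5.3)}
\]
\end{lemma}

\begin{proof}
The frequencies of $Z_k$ are $r^{-2}$-separated and have length at least $1/N_k$.
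So (3.1) gives $\|\mathcal A_kZ_k\|_2\ll\sqrt L/W$, which proves the first bound.

Split $Z_k$ into $O(L)$ pieces $f$. Each has a fixed numerator $\mathbf m$ and denominators in a range $(N,2N]$, where $W^2\le N\le N_k$.
Its coefficients are $O(N^{-1/2})$. Since $\gamma>3\theta$, we have $R\ge N^{3+2\delta}$ for a fixed $\delta>0$.
By Proposition~\ref{prop:count}, the frequencies of $f$ satisfy
\[
\#\{(\xi_1,\dots,\xi_4):|\xi_1+\xi_2-\xi_3-\xi_4|\le2/R\}\ll N^2.
\tag*{(5.4)}
\]
Applying (3.1) to $f^2$, with $2R$ in place of $R$, shows that the mean of $|f|^4$ over $|\mathbf x|\le2R$ is $O(1)$.
The second bound follows from the inequalities of Minkowski and H\"older.

For the third bound, let $f'$ be another piece, with data $\mathbf m',N'$ and frequencies $\xi'$.
Sort the differences $\xi_1-\xi_2$ and $\xi_2'-\xi_1'$ into squares of side $1/R$. Then Cauchy--Schwarz and (5.4) give
\[
\#\{(\xi_1,\xi_1',\xi_2,\xi_2'):|(\xi_1+\xi_1')-(\xi_2+\xi_2')|\le1/R\}\ll NN'.
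\tag*{(5.5)}
\]
The terms of $Z_k^2$ with $\xi+\xi'=\mathbf0$ sum to $v_k$.
In $\mathcal A_k(ff')$, the terms with $|\xi+\xi'|>W^{-1/2}/N_k$ carry a factor $O(W^{-1/2})$.
By (3.1) and (5.5), their sum has mean square $O(1/W)$.

It remains to treat the terms with $0<|\xi+\xi'|\le W^{-1/2}/N_k$. If there is one, then
\[
|\mathbf m\wedge\mathbf m'|=q'|\mathbf m\wedge(\xi+\xi')|<1.
\]
As $|\xi|\ge1/N_k$, the numerators must point in opposite directions.
Write $\mathbf m=a\mathbf m_0$ and $\mathbf m'=-a'\mathbf m_0$, with $\mathbf m_0$ primitive and $1\le a,a'\le M$.
With $n=a'q$ and $n'=aq'$, we have
\[
\xi+\xi'=aa'\mathbf m_0\Bigl(\frac1n-\frac1{n'}\Bigr),\qquad0<|n-n'|\ll NW^{-1/2},\qquad N'\asymp N.
\tag*{(5.6)}
\]
A pair of such terms occurs in (3.1) only if $|1/n_1+1/n_2'-1/n_1'-1/n_2|\le1/R$.
Since $n_1\ne n_1'$, a diagonal quadruple has $n_1=n_2$ and $n_1'=n_2'$, and there are $O(N^2W^{-1/2})$ of these.
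By Proposition~\ref{prop:count}, there are $O(N^{2-c_0})$ others, for a fixed $c_0>0$.
The mean square of this part is therefore $O(W^{-1/2}+W^{-2c_0})$.
There are only $O(L^2)=W^{o(1)}$ pairs $f,f'$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Put $T_0=S_{M,r}-S_{M,r^\theta}$ and $T_k=T_{k-1}+Z_k$.
The integers $q\le r^\theta$ belonging to no block satisfy $\sum1/q\ll L+J\log W\ll\mathcal L^{9/10}$. By (2.3), (2.6) and (3.1),
\[
\|S_{M,r}-T_J\|_2^2=o(\mathcal L),\qquad\sum_{k=1}^Jv_k=(\theta\sigma_M^2+o(1))\mathcal L.
\tag*{(5.7)}
\]

Let $|\mathbf u|\le1$. Translation by $WN_k\mathbf u$ changes the mean of a function of modulus $1$ by $O(WN_k/R)=O(1/W)$.
All denominators in $T_{k-1}$ exceed $W^2N_k$. So, by (3.1), the same translation changes $\tau T_{k-1}$ by $O(1/W)$ in the norm $\|\cdot\|_2$.
Averaging over $\mathbf u$ gives
\[
\langle e^{i\tau T_k}\rangle=\langle e^{i\tau T_{k-1}}\mathcal A_k(e^{i\tau Z_k})\rangle+O(1/W).
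\tag*{(5.8)}
\]
By Taylor's theorem,
\[
\mathcal A_k(e^{i\tau Z_k})=1+i\tau\mathcal A_kZ_k-\frac{\tau^2}2\mathcal A_k(Z_k^2)+O\bigl(|\tau|^3\mathcal A_k|Z_k|^3\bigr).
\]
Lemma~\ref{lem:block} and the bound $\tau^4v_k^2\ll L^2\mathcal L^{-2}$ now yield
\[
\langle e^{i\tau T_k}\rangle=e^{-\tau^2v_k/2}\langle e^{i\tau T_{k-1}}\rangle+O\bigl(W^{-1}+W^{-c}+L^3\mathcal L^{-3/2}\bigr).
\tag*{(5.9)}
\]
The errors for $1\le k\le J$ add up to $O(\mathcal L^{-1/10})$. Iterating (5.9) and using (5.7) proves (2.8).
\end{proof}

\section{Proof of the Central Limit Theorem}

\begin{proof}[Proof of Theorems~\ref{thm:clt} and~\ref{thm:factor}]
The frequencies of $S_{M,r}$ are $r^{-2}$-separated, and $R/r^2\to\infty$.
By Lemma~\ref{lem:mean} and (2.6), for fixed $M$ and $\theta$,
\[
\|S_{M,r}\|_2^2=(\sigma_M^2+o(1))\log r,\qquad
\|S_{M,r}-S_{M,r^\theta}\|_2^2=((1-\theta)\sigma_M^2+o(1))\log r.
\tag*{(6.1)}
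\]
Combining the first formula with (2.5), and then letting $M\to\infty$, gives (1.4). In particular, the laws of $Y_r$ are tight.

Suppose that they converge along a sequence of values of $r$, and let $\psi$ be the characteristic function of the limit.
Fix $M$ and $0<\theta<\alpha/3$, and choose $\gamma$ with $3\theta<\gamma<\alpha$.
By (6.1), along a subsequence, $(S_{M,r}-S_{M,r^\theta})/\sqrt{\sigma^2\log r}$ converges in law to a measure $\varrho_{M,\theta}$ whose second moment is at most $1-\theta$.
From (2.5) and Proposition~\ref{prop:gauss}, applied with $t/\sigma$ in place of $t$,
\[
\psi(t)=\exp\Bigl(-\frac{\theta\sigma_M^2t^2}{2\sigma^2}\Bigr)\int e^{ity}\,d\varrho_{M,\theta}(y)+O\Bigl(\frac{|t|}{\sqrt M}\Bigr),
\tag*{(6.2)}
\]
with an absolute implied constant.

The measures $\varrho_{M,\theta}$ form a tight family.
Let $M\to\infty$ and $\theta\to\alpha/3$ along a sequence for which they converge, say to $\varrho$.
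Then $\int y^2\,d\varrho\le1-\alpha/3$, and (6.2) identifies the limit law as $\mathcal N(0,\alpha/3)*\varrho$.
This proves Theorem~\ref{thm:factor}.

When $\alpha=3$, the measure $\varrho$ is the unit mass at $0$.
Every limit point is then $\mathcal N(0,1)$, and tightness gives (1.3).
\end{proof}

\section{Comparison with the Expected Range}

Since the variance comes from denominators $q\le r$, it is natural to expect (1.3) for all $R\ge r^{1+\varepsilon}$.
We have not proved this. For $R=r^\alpha$ with $2<\alpha<3$ the factor $\varrho$ remains unidentified, and for $\alpha\le2$ we have no result.

The exponent $3$ in Proposition~\ref{prop:count} is best possible.
Indeed, the $\asymp N^2$ sums $1/n_1+1/n_2$ lie in an interval of length $O(1/N)$.
By Cauchy--Schwarz, replacing $N^{-3-\delta}$ by $N^{-3+\delta}$ in (2.7), with $0<\delta<1$, produces $\gg N^{2+\delta}$ quadruples.
So counting quadruples cannot take (1.3) below $R=r^{3-o(1)}$.
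One would need cancellation from the M\"obius signs, or large value estimates going beyond the fourth moment.
The latter problem is analogous to that for Dirichlet polynomials of length $N$ on intervals of length $R/N<N^2$; see Guth~\cite{Gu}.

\end{document}
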